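\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Finiteness of the Reidemeister--Turaev torsion]{A short proof of the finiteness theorem for the Reidemeister--Turaev torsion of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Massuyeau showed that the Reidemeister--Turaev torsion of closed oriented three-manifolds, taken modulo the $d$-th power of the augmentation ideal, has finite type at most $d+1$ when the first homology group is infinite or cyclic. We give a shorter proof. All the manifolds in an alternating sum are placed in one polyhedron, where their boundary matrices and their Euler chains become affine functions of the set of surgeries performed.
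\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Goussarov--Habiro theory measures the complexity of a $3$-manifold invariant by its iterated differences under \emph{Torelli surgeries}. Such a surgery removes a handlebody $H$ from a closed oriented connected $3$-manifold $M$ and puts it back by a diffeomorphism $h$ of $\partial H$ inducing the identity in homology:
$$
M \leadsto M_h := (M\setminus \Int H)\cup_h H .
$$

Let $G$ be a finitely generated Abelian group, $I$ the augmentation ideal of $\Z[G]$ and $Q(\Z[G])$ the total ring of fractions. If $M$ carries an Euler structure $\xi$ and an isomorphism $\psi:G\to H_1(M)$, its Reidemeister--Turaev torsion (\emph{RT torsion}, for short) is an element $\tau(M,\xi,\psi)$ of $Q(\Z[G])$. Both $\xi$ and $\psi$ can be transported through Torelli surgeries (see \S\ref{subsec:transport}). So, $n$ surgeries along pairwise disjoint handlebodies produce a triple $(M,\xi,\psi)_S$ for each $S\subset\{1,\dots,n\}$, and an alternating sum
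\begin{equation}\label{eq:T}
T:=\sum_{S\subset\{1,\dots,n\}}(-1)^{|S|}\,\tau\big((M,\xi,\psi)_S\big)\ \in Q(\Z[G]).
\end{equation}
An invariant has \emph{finite type} of \emph{degree} at most $n-1$ when all its alternating sums of this form vanish. Our subject is the main theorem of \cite{Ma}.

\begin{maintheorem}[Massuyeau]\label{th:main}
Suppose that $G$ is finite cyclic or of positive rank. For every $d\geq 1$, the class of $\tau(M,\xi,\psi)$ in $Q(\Z[G])/I^d$ is a finite-type invariant of degree at most $d+1$. That is, $T\in I^d$ whenever $n=d+2$.
\end{maintheorem}

As in \cite{Ma}, we reach it through a statement that holds for all $G$, namely \cite[Lemma 4.5]{Ma}. This statement is also proved anew below.

\begin{maintheorem}[Massuyeau]\label{th:general}
For every $G$ and every $n\geq 1$, one has $I^2\cdot T\subset I^n$.
\end{maintheorem}

The only earlier proof that we know for closed manifolds is the original one. (See \cite{Ma_notes} for a survey, and \cite[Theorem 3.11]{MM} and \cite[Theorem 1.2]{NSS} for analogues concerning homology cylinders.) It computes the torsion from a Heegaard splitting, and most of its length goes into finding \emph{which} Euler structure that computation refers to. Three steps are devoted to this. Cerf theory identifies the Euler structure of a Heegaard splitting \cite[Lemma 2.2]{Ma}. An obstruction calculation compares it with the transported one, and finds half a Chillingworth class \cite[Lemma 3.2]{Ma}. A double induction then removes that class from the alternating sum \cite[Claim 4.1]{Ma}.

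We use none of these steps, and no Heegaard splitting or Fox calculus. The value of the discrepancy between Euler structures is irrelevant: it only has to be an affine function of $S$. To see that it is, we attach both the old and the new handlebodies to their common exterior. The resulting polyhedron $X$ contains all the manifolds $M_S$. The transported Euler structure is the cap product of one cohomology class with $[M_S]\in H_3(X)$, and $[M_S]$ is visibly affine in $S$ (Lemma \ref{lem:euler}). Up to the factor $I^2$, the torsion is then a polynomial function of $S$ whose coefficients of degree $m$ lie in $I^m$, and Theorem \ref{th:general} follows.

Several ingredients are borrowed. From \cite{Ma} we keep the observation that each surgery alters only its own columns of a boundary matrix, and only by elements of $I$, as well as the splitting of $I^{m+1}$ in Lemma \ref{lem:division}. Gluing all the fillings into one space is a device of Kuperberg and Thurston \cite{KT}, who applied it to configuration-space invariants. Lemma \ref{lem:minors} is the classical formula of Cayley, in the form of Turaev's matrix $\tau$-chains \cite[\S 2]{Tu_small}. Lemma \ref{lem:gauss} is a version of the description of Euler chains by zeros of homotopies \cite{HL,BH}. All these lemmas are proved here. Apart from textbook facts, we import only the constructions that give Theorem \ref{th:main} its meaning, which are recalled in \S\ref{subsec:RT}, \S\ref{subsec:fields} and \S\ref{subsec:transport}.

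\section{A short review of the RT torsion}

The definitions in this section are Turaev's \cite{Tu_Euler,Tu_small,Tu_big}. Homology has integer coefficients by default. The group $G$ is written multiplicatively inside $\Z[G]$ and additively elsewhere.

\subsection{Torsion of a chain complex}

If $c$ is a basis of a vector space and $v$ is a family of as many vectors, $[v/c]$ is the determinant of $v$ in the basis $c$. Let
$$
C=\big(C_3\xrightarrow{\partial_3}C_2\xrightarrow{\partial_2}C_1\xrightarrow{\partial_1}C_0\big)
$$
be a complex of finite-dimensional vector spaces with bases $c_3,\dots,c_0$ and Euler characteristic zero. Its torsion is $0$ if $C$ is not acyclic. Otherwise it is
$$
\tau(C):=\frac{[\ell,\tilde c_0/c_1]}{[\partial_3c_3,\tilde\ell/c_2]},
$$
where $\ell$ is any basis of $\Ker\partial_1$, and a tilde denotes any lift through $\partial$.

Take $a\subset c_1$ with $|a|=|c_0|$ and $b\subset c_2$ with $|b|=|c_3|$. Let $\lambda_a$ be the minor of $\partial_1$ on the columns $a$, and $\mu_b$ the minor of $\partial_3$ on the rows $b$. Let $\Delta_{a,b}$ be the minor of $\partial_2$ obtained by deleting the rows $a$ and the columns $b$.

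\begin{lemma}\label{lem:minors}
If $\partial_1$ is surjective and $\partial_3$ is injective, then
$$
\lambda_a\,\mu_b\,\tau(C)=\pm\Delta_{a,b},
$$
where the sign depends only on the dimensions and on the positions of $a$ and $b$.
\end{lemma}

\begin{proof}
If $C$ is not acyclic, the rank of $\partial_2$ is less than $|c_1|-|c_0|=|c_2|-|c_3|$, and both sides vanish. If $C$ is acyclic, put $b':=c_2\setminus b$. Two block-triangular determinants give
\begin{align*}
\pm\Delta_{a,b}&=[\partial_2b',a/c_1]=[\partial_2b'/\ell]\cdot\lambda_a\cdot[\ell,\tilde c_0/c_1],\\
\pm\mu_b&=[\partial_3c_3,b'/c_2]=[\partial_2b'/\ell]\cdot[\partial_3c_3,\tilde\ell/c_2].
\end{align*}
Multiply the second line by $\lambda_a\tau(C)$ and compare with the first.
\end{proof}

\subsection{RT torsion of a three-manifold}\label{subsec:RT}

Let $M$ be a closed oriented connected $3$-manifold, with a cell decomposition that can be subdivided to a smooth triangulation. Let $Z$ consist of the centers $z_\sigma$ of the cells $\sigma$. A \emph{combinatorial Euler structure} is a class in $H_1(M,Z)$ with boundary $\sum_\sigma(-1)^{\dim\sigma}z_\sigma$. These classes form a coset of $H_1(M)\subset H_1(M,Z)$.

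A choice of lifts $\widehat\sigma$ of the cells to the maximal Abelian cover $\widehat M$ defines the Euler structure
\begin{equation}\label{eq:spider}
e:=\sum_\sigma(-1)^{\dim\sigma}\gamma_\sigma ,
\end{equation}
where $\gamma_\sigma$ is the projection of a path from a base point of $\widehat M$ to the center of $\widehat\sigma$. In a subdivision, the same Euler structure is obtained by lifting each small open cell inside the chosen lift of the open cell that contains it.

Order and orient the cells, so that the lifts form a basis of $C_*(\widehat M)$ over $\Z[H_1(M)]$. The ring $Q(\Z[H_1(M)])$ is a finite product of fields. The RT torsion is determined by its projections $\varphi$ to these fields $\F$:
\begin{equation}\label{eq:def}
\varphi\big(\tau(M,e)\big)=\varepsilon\cdot\tau\big(C_*(\widehat M)\otimes_\varphi\F\big).
\end{equation}
Here $\varepsilon=\pm1$ is the sign of the refined torsion of $C_*(M;\R)$. It depends only on this based complex and on the canonical orientation of $H_*(M;\R)$, and it is unaffected by changes of basis of determinant $1$. The canonical orientation is given by a point, a basis of $H_1(M;\R)$, the basis of $H_2(M;\R)$ dual to it under intersection, and $[M]$.

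For $g\in H_1(M)$, one has
\begin{equation}\label{eq:equivariance}
\tau(M,e+g)=g\cdot\tau(M,e).
\end{equation}
If $H_1(M)$ is finite, then $\aug\tau(M,e)=0$, because $C_*(M;\Q)$ is not acyclic.

\subsection{Geometric Euler structures}\label{subsec:fields}

A \emph{geometric Euler structure} is a nowhere zero vector field, up to homotopy away from a point. Turaev's bijection between the two kinds of structures is constructed as follows \cite[\S 6]{Tu_Euler}.

A smooth triangulation of $M$ has a \emph{Whitney field} $W$ \cite{HT}. This continuous vector field is tangent to every closed simplex, and its restriction to a simplex depends on that simplex alone. Its zeros are the barycenters $z_\sigma$, with indices $(-1)^{\dim\sigma}$. Represent a combinatorial Euler structure by a chain lying, together with $Z$, in the interior of a ball $U$. The corresponding geometric structure is that of any nowhere zero field equal to $W$ outside $U$.

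We need the inverse bijection for the first vector $f_1$ of a positive trivialization $f=(f_1,f_2,f_3)$ of the tangent bundle. Let $w:M\to\R^3$ give the coordinates of $W$ in $f$. Consider the duality isomorphism
$$
H^2(M\setminus Z)\longrightarrow H_1(M,Z),\qquad u\longmapsto u\cap[M].
$$
Up to a universal sign, the coefficient of $z$ in $\partial(u\cap[M])$ is the value of $u$ on a small sphere around $z$. We can therefore fix once and for all the generator $\nu$ of $H^2(\R^3\setminus 0)$ for which $\partial(w^*\nu\cap[M])$ is the sum of the zeros of $W$ weighted by their indices.

\begin{lemma}\label{lem:gauss}
The combinatorial Euler structure corresponding to $f_1$ is $w^*\nu\cap[M]$.
\end{lemma}

\begin{proof}
Let $c\in H_1(M,Z)$ correspond to $f_1$, and choose a ball $U$ for $c$ as above. The classes $c$ and $w^*\nu\cap[M]$ have the same boundary, so their difference lies in $H_1(M)$. Over $M\setminus U$, the field $W$ is homotopic to $f_1$ through nowhere zero fields, so $w^*\nu$ vanishes there. By naturality of duality, $w^*\nu\cap[M]$ maps to zero in $H_1(M,U)$. So does $c$. Since $H_1(M)$ injects into $H_1(M,U)$, the difference is zero.
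\end{proof}

\section{Torelli surgeries inside a single polyhedron}

\subsection{Transport of structures}\label{subsec:transport}

A Torelli surgery $M\leadsto M_h$ induces the following three bijections; see \cite{Ma_spin,DM} and \cite[\S 3.1]{Ma}.
\begin{itemize}
\item The isomorphism $\Phi_h:H_1(M)\to H_1(M_h)$ is the one that commutes with the surjections from $H_1(M\setminus\Int H)$.
\item A \emph{parallelization} is a positive trivialization of the tangent bundle, up to homotopy away from a point. The map $\Theta_h$ sends a parallelization of $M$ to the unique one of $M_h$ with the same restriction to $M\setminus\Int H$.
\item Write $\beta(f)$ for the Euler structure of the first vector of a parallelization $f$. The map $\Omega_h$ on Euler structures is given by
$$
\Omega_h\big(\beta(f)+x\big)=\beta\big(\Theta_h(f)\big)+\Phi_h(x),\qquad x\in H_1(M),
$$
for any $f$.
\end{itemize}
By definition, the surgery turns $(M,\xi,\psi)$ into $(M_h,\Omega_h(\xi),\Phi_h\circ\psi)$. Disjoint surgeries are performed one after the other.

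\subsection{The polyhedron}\label{subsec:X}

Fix $(M,\xi,\psi)$ and $n\geq1$ Torelli surgeries along disjoint handlebodies $H_1,\dots,H_n$. Write $(M,\xi,\psi)_S=(M_S,\xi_S,\psi_S)$. Let $E:=M\setminus\bigcup_k\Int H_k$, and let $H'_k$ be a second copy of $H_k$, attached to $E$ by the $k$-th Torelli diffeomorphism. The space
$$
X:=E\cup\bigcup_{k=1}^n(H_k\cup H'_k)\qquad\text{contains}\qquad
M_S=E\cup\bigcup_{k\notin S}H_k\cup\bigcup_{k\in S}H'_k
$$
for every $S$. Each $M_S$ is oriented like $E$, and is smoothed using fixed collars of the pieces.

Choose a smooth triangulation of $E$ and extend it over all the $H_k$ and $H'_k$ \cite[Theorem 10.6]{Mu}. This triangulates $X$, and every $M_S$ smoothly. In each $H_k$, choose disjoint oriented meridian disks $D$ that cut it into a ball, and let $D'$ be their copies in $H'_k$. After an isotopy of the disks and a subdivision, all of them are subcomplexes.

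We also use a coarser decomposition of $X$. Its \emph{cells} are the simplices of $E$, the disks $D$ and $D'$, and the remaining open $3$-balls $B_k\subset H_k$ and $B'_k\subset H'_k$. Orient the cells, giving the $3$-cells the orientation of the manifolds $M_S$ containing them.

The Torelli condition says that $\partial D'$ is homologous to $\partial D$ in the surface $\partial H_k\subset E$. So there are integral $2$-chains $y_D$ in $\partial H_k$ with
\begin{equation}\label{eq:y}
\partial(D'-y_D)=\partial D .
\end{equation}
Fix a triangle $t_k$ of $\partial H_k$. By subtracting multiples of the fundamental cycle of $\partial H_k$, we arrange that $t_k$ occurs in no $y_D$.

By \eqref{eq:y}, $X$ is obtained from $M_S$ by attaching $2$-cells along null-homologous curves, and then $3$-cells. Hence $H_1(M_S)\to H_1(X)$ is an isomorphism. These isomorphisms commute with the surjections from $H_1(E)$, so they are compatible with the maps $\Phi_h$. We identify all these groups with $G$ and drop $\psi_S$ from the notation.

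The maximal Abelian cover $\widehat X$ restricts to $\widehat M_S$ over each $M_S$. Its restriction $\widehat E$ over $E$ is connected, since $E$ is connected and $H_1(E)\to G$ is onto. Choose a lift of every cell of $X$, subject only to the condition that $\widehat B_k$ and $\widehat B'_k$ be adjacent to $\widehat t_k$. These lifts define an Euler structure $e_S$ on each $M_S$.

\section{Proof of the main results}

Call a function of $S$ with values in an Abelian group \emph{affine} if it has the form $S\mapsto x_0+\sum_{k\in S}x_k$. If its values lie in a subgroup, then so do $x_0,\dots,x_n$.

\subsection{Variation of the Euler structure}

\begin{lemma}\label{lem:euler}
There are $g_0,\dots,g_n\in G$ such that $\xi_S=e_S+g_0+\sum_{k\in S}g_k$ for all $S$.
\end{lemma}

\begin{proof}
Fix a positive trivialization $f$ of the tangent bundle of $M$. For each $k$, represent the transported parallelization of $M_{\{k\}}$ by a trivialization $f^k$. The manifold $M\setminus\Int H_k$ deformation retracts to a $2$-complex, so $f^k$ and $f$ are homotopic over it. By homotopy extension we may take them equal there. Then $f$ and the restrictions $f^k|_{H'_k}$, for $k\in S$, glue to a trivialization $f^S$ over $M_S$. By \S\ref{subsec:transport}, $\xi_S-\beta(f^S)\in G$ does not depend on $S$. It remains to show that $\beta(f^S)-e_S$ is affine.

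On each of the pieces $E$, $H_k$, $H'_k$, neither the Whitney field nor $f^S$ depends on the manifold $M_S$ that contains the piece. So the coordinates of the Whitney fields define a single continuous map $w:X\to\R^3$. Its zero set $Z$ consists of the barycenters of the simplices of $X$.

Let $N$ be a small open regular neighborhood of $Z$. Excision and the cap product with $w^*\nu\in H^2(X\setminus Z)$ give a homomorphism
$$
L:H_3(X)\to H_3(X,N)\simeq H_3(X\setminus Z,N\setminus Z)\to H_1(X\setminus Z,N\setminus Z)\simeq H_1(X,Z).
$$
By Lemma \ref{lem:gauss} and naturality of the cap product, the image of $\beta(f^S)$ in $H_1(X,Z)$ is $L([M_S])$.

The lifts of the cells induce lifts of all the simplices $\sigma$ of $X$. Taking a vertex of $\widehat E$ as base point, we get classes $\gamma_\sigma\in H_1(X,Z)$ as in \eqref{eq:spider}. Thus
$$
\beta(f^S)-e_S=L([M_S])-\sum_{\sigma\subset M_S}(-1)^{\dim\sigma}\gamma_\sigma\quad\in\ G\subset H_1(X,Z).
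$$
For a given simplex $\sigma$, the condition $\sigma\subset M_S$ either always holds, or reads $k\in S$, or reads $k\notin S$. So the last sum is affine in $S$. So is $[M_S]$, being the sum of the $3$-simplices of $M_S$.
\end{proof}

\subsection{Variation of the chain complex}

Give the cellular complex $C_*(\widehat M_S)$ the basis of lifted cells, but with each $\widehat D'$ replaced by $\widehat D'-\widehat y_D$. Here $\widehat y_D$ is obtained from $y_D$ by replacing each triangle with its lift. This change of basis has determinant $1$, so we may use it in \eqref{eq:def}.

We index and order this basis by the cells of $M$: for $k\in S$, the elements $\widehat D'-\widehat y_D$ and $\widehat B'_k$ take the places of $\widehat D$ and $\widehat B_k$. Let $\partial_i^S$ be the resulting boundary matrices over $\Z[G]$. A triangle of $E$ is \emph{inner} if it is not contained in $\partial E$. Let $\mathcal T$ consist of the inner triangles and of $t_1,\dots,t_n$.

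\begin{lemma}\label{lem:complex}
The following statements hold.
\begin{enumerate}
\item We have $\partial_2^S=\partial_2^\varnothing+\sum_{k\in S}A_k$, for some matrices $A_k$ with entries in $I$.
\item The sign $\varepsilon$ in \eqref{eq:def} is the same for all the $M_S$.
\item The matrix $\partial_1^S$, and the submatrix of $\partial_3^S$ formed by the rows in $\mathcal T$, do not depend on $S$. The corresponding minors $\lambda_a$ generate the ideal $I$, and so do the minors $\mu_b$ with $b\subset\mathcal T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Matching the bases gives a graded isomorphism $\iota:C_*(M)\to C_*(M_S)$ over $\Z$. It is a chain map, by \eqref{eq:y} and because $\partial B_k$ and $\partial B'_k$ both equal the fundamental cycle of $\partial H_k$. Hence $\partial^S_2$ is independent of $S$ modulo $I$. The column of a triangle of $E$ is constant, and the column of a disk $D\subset H_k$ depends only on whether $k\in S$. So we may take $A_k:=\partial_2^{\{k\}}-\partial_2^\varnothing$.

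(2) The map $\iota$ identifies the based real complexes. It preserves the class of a point and the fundamental class, so it suffices to check that it preserves the intersection pairing of $H_1$ with $H_2$. The group $H_1(M)$ is generated by loops in $\Int E$ transverse to the triangulation. Their classes are preserved, since $\iota$ is the identity on $C_*(E)$. The intersection number of such a loop with a cellular $2$-cycle depends only on the coefficients of the inner triangles, and $\iota$ does not change those coefficients.

(3) All vertices and edges lie in $E$, so $\partial_1^S$ is constant. Its cokernel is $H_0(\widehat E)=\Z[G]/I$. The row of an inner triangle in $\partial_3^S$ involves only tetrahedra of $E$, so it is constant. The row of $t_k$ is constant too, because $t_k$ occurs in no $y_D$ and because $\widehat B_k$ and $\widehat B'_k$ are both adjacent to $\widehat t_k$.

Consider the graph whose vertices are the $3$-cells of $\widehat M$ and whose edges are dual to the triangles lying over $\mathcal T$. It is the dual graph of $\widehat E$ with pendant edges added, so it is connected and its boundary matrix has cokernel $\Z[G]/I$. That matrix is our submatrix of $\partial_3^S$, up to transposition and the involution $g\mapsto g^{-1}$, which preserves $I$.

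Finally, recall Fitting's lemma \cite[\S 20.2]{Ei}: the ideal generated by the $r\times r$ minors of a presentation matrix on $r$ generators depends only on the module presented. For $\Z[G]/I$, a presentation on one generator shows that this ideal is $I$.
\end{proof}

\subsection{Finiteness for an arbitrary group}

\begin{proof}[Proof of Theorem \ref{th:general}]
By Lemma \ref{lem:complex}(3), it is enough to show that $\lambda_a\mu_bT\in I^n$ for all $a$ and all $b\subset\mathcal T$. Define
$$
P:=g_0\prod_{k=1}^n\big(1+(g_k-1)s_k\big)\cdot\Delta_{a,b}\Big(\partial_2^\varnothing+\sum_{k=1}^n s_kA_k\Big)\ \in\Z[G][s_1,\dots,s_n],
$$
where $\Delta_{a,b}(\cdot)$ is the minor obtained by deleting the rows $a$ and the columns $b$. Let $P(S)$ be its value when $s_k=1$ for $k\in S$ and $s_k=0$ otherwise.

Every occurrence of a variable in this formula is multiplied by an element of $I$. So the coefficient in $P$ of a monomial of degree $m$ lies in $I^m$. The alternating sum over $S$ kills every monomial that omits a variable, and the other monomials have degree at least $n$. Therefore
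$$
\sum_S(-1)^{|S|}P(S)\in I^n .
$$

We claim that this sum equals $\pm\lambda_a\mu_bT$. Let $\varphi$ be the projection of $Q(\Z[G])$ to one of its field factors. If $\varphi(I)=0$, then $\varphi$ kills both elements. Otherwise, Lemma \ref{lem:complex}(3) shows that $\varphi(\partial_1^S)$ is surjective and $\varphi(\partial_3^S)$ is injective. Lemma \ref{lem:minors} and Lemma \ref{lem:euler}, with \eqref{eq:def} and \eqref{eq:equivariance}, then give
$$
\varphi\big(\lambda_a\,\mu_b\,\tau(M_S,\xi_S)\big)=\pm\varphi\big(P(S)\big).
$$
By Lemma \ref{lem:complex}(2), the sign depends neither on $S$ nor on $\varphi$. Taking the alternating sum proves the claim.
\end{proof}

\subsection{Case of an infinite or cyclic group}

It remains to divide by $I^2$. When $G$ is finite, $Q(\Z[G])=\Q[G]$ and we put $\Sigma:=\sum_{g\in G}g$.

\begin{lemma}\label{lem:division}
Let $m\geq0$, and let $z\in Q(\Z[G])$ satisfy $I\cdot z\subset I^{m+1}$. If $G$ has positive rank, then $z\in I^m$. If $G$ is finite cyclic, then $z\in I^m+\Q\Sigma$; in particular $z\in I^m$ if $m\geq1$ and $\aug z=0$.
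\end{lemma}

\begin{proof}
Write $G=\langle p\rangle\times K$, where $p$ has infinite order in the first case and $K$ is trivial in the second. Let $J$ be the augmentation ideal of $\Z[K]$. From $I=(p-1)\Z[G]+J$ we get $I^{m+1}=(p-1)I^m+J^{m+1}$. So there are $x\in I^m$ and $j\in J$ with
$$
(p-1)(z-x)=j .
$$
If $G$ is finite cyclic, then $j=0$, and $z-x$ is a rational multiple of $\Sigma$.

Suppose that $p$ has infinite order. For $g\in K$, the element $(g-1)(z-x)$ belongs to $\Z[G]$, so $(g-1)j\in(p-1)\Z[G]$. Setting $p=1$ gives $(g-1)j=0$. Thus all elements of $K$ have the same coefficient in $j$. These coefficients add up to zero, so $j=0$. Since $p-1$ is invertible in $Q(\Z[G])$, we obtain $z=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $n=d+2$. Recall that $\aug T=0$ if $G$ is finite. For each $x\in I$, Theorem \ref{th:general} gives $I\cdot xT\subset I^{d+2}$, so $xT\in I^{d+1}$ by Lemma \ref{lem:division}. Hence $I\cdot T\subset I^{d+1}$, and the same lemma gives $T\in I^d$.
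\end{proof}

\begin{remark}
The argument also covers the case $n=2$ of \cite[Theorems 4.1 and 4.2]{Ma}. It gives $T\in\Z[G]$ in positive rank. For finite cyclic $G$, it gives $T=x-\aug(x)|G|^{-1}\Sigma$ with $x\in\Z[G]$.
\end{remark}

\begin{remark}
In Lemma \ref{lem:division}, the single condition $(p-1)z\in I^{m+1}$ of \cite[Lemma 4.6]{Ma} would not suffice for a fraction $z$: take $G$ free Abelian on $p,q$ and $z=(q-1)^{m+1}/(p-1)$. With that condition one must know beforehand that $T\in\Z[G]$, which follows from Turaev's integrality theorems. Using the whole ideal $I$ makes those theorems unnecessary.
\end{remark}

\begin{thebibliography}{Tu90}

\bibitem[BH]{BH} D. Burghelea, S. Haller, \emph{Euler structures, the variety of representations and the Milnor--Turaev torsion}, Geom. Topol. 10 (2006), 1185--1238.

\bibitem[DM]{DM} F. Deloup, G. Massuyeau, \emph{Quadratic functions and complex spin structures on three-manifolds}, Topology 44 (2005), 509--555.

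\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Math. 150, Springer, 1995.

\bibitem[HT]{HT} S. Halperin, D. Toledo, \emph{Stiefel--Whitney homology classes}, Ann. of Math. 96 (1972), 511--525.

\bibitem[HL]{HL} M. Hutchings, Y.-J. Lee, \emph{Circle-valued Morse theory and Reidemeister torsion}, Geom. Topol. 3 (1999), 369--396.

\bibitem[KT]{KT} G. Kuperberg, D. Thurston, \emph{Perturbative $3$-manifold invariants by cut-and-paste topology}, arXiv:math/9912167.

\bibitem[Ma03]{Ma_spin} G. Massuyeau, \emph{Spin Borromean surgeries}, Trans. Amer. Math. Soc. 355 (2003), 3991--4017.

\bibitem[Ma10]{Ma} G. Massuyeau, \emph{Some finiteness properties for the Reidemeister--Turaev torsion of three-manifolds}, J. Knot Theory Ramifications 19 (2010); arXiv:math/0507214. Statement numbers refer to the version dated February 8, 2009.

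\bibitem[Ma11]{Ma_notes} G. Massuyeau, \emph{An introduction to the abelian Reidemeister torsion of three-dimensional manifolds}, Ann. Math. Blaise Pascal 18 (2011), 61--140.

\bibitem[MM]{MM} G. Massuyeau, J.-B. Meilhan, \emph{Equivalence relations for homology cylinders and the core of the Casson invariant}, Trans. Amer. Math. Soc. 365 (2013); arXiv:1104.2763.

\bibitem[Mu]{Mu} J. Munkres, \emph{Elementary differential topology}, revised edition, Ann. of Math. Studies 54, Princeton Univ. Press, 1966.

\bibitem[NSS]{NSS} Y. Nozaki, M. Sato, M. Suzuki, \emph{A non-commutative Reidemeister--Turaev torsion of homology cylinders}, Trans. Amer. Math. Soc. 376 (2023); arXiv:2206.13019.

\bibitem[Tu90]{Tu_Euler} V. Turaev, \emph{Euler structures, nonsingular vector fields, and torsions of Reidemeister type}, Math. USSR-Izv. 34 (1990), 627--662.

\bibitem[Tu01]{Tu_small} V. Turaev, \emph{Introduction to combinatorial torsions}, Lectures in Math. ETH Z\"urich, Birkh\"auser, 2001.

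\bibitem[Tu02]{Tu_big} V. Turaev, \emph{Torsions of $3$-dimensional manifolds}, Progress in Math. 208, Birkh\"auser, 2002.

\end{thebibliography}

\end{document}
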